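\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{eg}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\cb}{\partial_C X}
\newcommand{\oX}{\overline X}
\newcommand{\qn}{Q^{\max}}

\begin{document}

\title[An optimal metric criterion for self-adjointness]
{An optimal metric criterion for essential self-adjointness of the Laplacian on weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

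\begin{abstract}
We give a condition on a countable set with a measure and a pseudo metric which holds if and only if the Laplacian is essentially self-adjoint on all graphs for which the pseudo metric is intrinsic. Neither local finiteness nor a bound on the degree is assumed. In particular, completeness in an intrinsic metric which induces the discrete topology implies essential self-adjointness. So does a Cauchy boundary of Minkowski codimension greater than four, and four cannot be lowered. We prove the corresponding characterization of the $L^p$-Liouville property for all $1<p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

A symmetric operator is \textit{essentially self-adjoint} if it admits exactly one self-adjoint extension. For a Laplacian defined on compactly supported functions, this means that no boundary condition has to be chosen. One expects this to be the case when the underlying space has no boundary, or only a small one.

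On Riemannian manifolds both expectations have been confirmed. Completeness implies essential self-adjointness \cite{Che,Str}. When a closed set is removed from a complete manifold, the critical codimension is four. Hinz, Masamune and Suzuki \cite{HMS} describe the removable sets by second order capacities. Pigola, Valtorta and Veronelli \cite{PVV} give Hausdorff and Minkowski type conditions for the $L^p$ problem, where the critical codimension is $2p/(p-1)$; see \cite{BLV} for non-compact sets. In these removability results the boundary lies in an ambient space which carries a Laplacian of its own.

For graphs, Torki-Hamza \cite{TH} and Milatovic \cite{Mi} obtained completeness criteria when the number of neighbors of a vertex is bounded. Huang, Keller, Masamune and Wojciechowski \cite{HKMW} then used the intrinsic metrics of Frank, Lenz and Wingert \cite{FLW}. Their main theorem gives essential self-adjointness if the weighted degree is bounded on the combinatorial neighborhood of every distance ball. For a locally finite graph with a path metric, this hypothesis follows from completeness. It is now known that a bound on the balls themselves is enough, and that it yields Yau's Liouville theorem in $L^p$ for $1<p<\infty$; see \cite{HK,HKLS,Sch} and the recent survey \cite{KLS}. Extensions to semibounded Schr\"odinger operators, which we do not consider, are found in \cite{GKS,KMN,Sch}. A different criterion, due to Keller and Lenz \cite{KL}, asks that all infinite paths have infinite measure.

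Less is known for incomplete graphs. The criteria of \cite{CTT,MT,Sch} require the operator to dominate a potential which blows up at the boundary. Inoue, Ku, Masamune and Wojciechowski \cite{IKMW} characterize essential self-adjointness for birth-death chains and star-like graphs. For locally finite graphs and suitable path metrics, a Cauchy boundary of Minkowski codimension greater than two gives uniqueness of Markovian extensions \cite{HKMW}, which is a weaker property.

In this paper we determine exactly when the measure and an intrinsic pseudo metric force essential self-adjointness. We introduce a class of \textit{negligible} subsets of the metric completion and show that the conclusions of the main theorem of \cite{HKMW} hold once the endpoints of certain rays of finite length form a negligible set (Theorem~\ref{t:main}). This follows from a Liouville theorem in $L^p$ (Theorem~\ref{t:Lp}). Under the degree bounds above, and under the condition of Keller and Lenz, there are no such rays at all. Conversely, if the completion is not negligible, then we construct a locally finite graph, with the given measure and intrinsic pseudo metric, whose Laplacian is not essentially self-adjoint (Theorem~\ref{t:converse}). No assumption on the pseudo metric or the measure is made in either direction. Finally, we give volume criteria for negligibility (Theorem~\ref{t:volume}). They show that the critical codimension is four for graphs as well, and they include a sharp integral test in the critical case.

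To prove uniqueness we do not use cut-off functions. Instead, we follow the gradient of a subharmonic function along a random ray. The decomposition of a flow into random paths is classical \cite{LP}. It was recently applied to Lane--Emden inequalities and to stochastic completeness by Gu, Hao, Huang and Sun \cite{GHHS1,GHHS2}, and the averaging inequality \eqref{e:average} below has a close counterpart in \cite[Section~3]{GHHS2}. For the related link between lengths of paths, intrinsic metrics and recurrence, see \cite{LPS}. The converse rests on Kakutani's fixed point theorem.

Section~\ref{s:setup} fixes the notation and contains the statements of the theorems. Theorems~\ref{t:main} and~\ref{t:Lp} are proved in Section~\ref{s:unique}, Theorem~\ref{t:converse} in Section~\ref{s:converse} and Theorem~\ref{t:volume} in Section~\ref{s:volume}. The examples in Section~\ref{s:examples} show the scope and the limits of the results.

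\section{The set up and main results}\label{s:setup}

\subsection{Weighted graphs}
We work in the setting of \cite{KL,HKMW}. Throughout, $X$ is a countably infinite set and $\mu\colon X\to(0,\infty)$ is regarded as a measure on $X$. Functions are real valued, $\|\cdot\|_p$ is the norm of $L^p(X,\mu)$, and
\[
1<p<\infty,\qquad q=\frac p{p-1}.
\]
A \textit{weighted graph} $(X,w,\mu)$ is given by a symmetric function $w\colon X\times X\to[0,\infty)$ with $w(x,x)=0$ and $\sum_yw(x,y)<\infty$ for all $x$. We write $x\sim y$ if $w(x,y)>0$. All graphs are assumed to be connected. A graph is \textit{locally finite} if the sets $\{y\mid y\sim x\}$ are finite. A \textit{ray} is a sequence $(x_n)_{n\ge0}$ of pairwise distinct vertices with $x_{n-1}\sim x_n$ for all $n\ge1$. The \textit{weighted degree} is
\[
\Deg(x)=\frac1{\mu(x)}\sum_{y\in X}w(x,y).
\]

\subsection{Intrinsic metrics and boundaries}
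Let $d\colon X\times X\to[0,\infty)$ be a pseudo metric. We identify points at distance zero, complete, and call the resulting metric space $\oX$. Distances between vertices and points of $\oX$ are also denoted by $d$. For $E\subseteq\oX$ put
\[
B_r(E)=\{x\in X\mid d(x,E)\le r\},\qquad B_r(\xi)=B_r(\{\xi\}).
\]
The \textit{Cauchy boundary} $\cb$ consists of those $\xi\in\oX$ with $d(\xi,x)>0$ for all $x\in X$. We call $d$ \textit{discrete} if $\inf_{y\ne x}d(x,y)>0$ for all $x$, that is, if $d$ is a metric inducing the discrete topology. Path metrics on locally finite graphs are discrete.

The pseudo metric is \textit{intrinsic} for $(X,w,\mu)$ if
\[
\sum_{y\in X}w(x,y)d(x,y)^2\le\mu(x),\qquad x\in X.
\]
Only a part of $\oX$ matters for a given graph. We call a ray $(x_n)$ \textit{short} if
\[
\sum_{n\ge1}\Big(d(x_{n-1},x_n)+\mu(x_n)+\Deg(x_n)^{-1/2}\Big)<\infty .
\]
Short rays converge in $\oX$. The set $\Sigma$ of their limits is the \textit{essential boundary}. If $d$ is discrete, then $\Sigma\subseteq\cb$.

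\subsection{Forms and operators}
Let $C_c(X)$ be the space of finitely supported functions. The form
\[
\qn(f)=\frac12\sum_{x,y\in X}w(x,y)(f(x)-f(y))^2
\]
is closed on the space $D(\qn)$ of all $f\in L^2(X,\mu)$ for which the sum is finite. Let $Q$ be its restriction to the closure $D(Q)$ of $C_c(X)$ in the form norm, and let $L$ be the self-adjoint operator associated with $Q$. The \textit{formal Laplacian} is defined on $F=\{f\mid\sum_yw(x,y)|f(y)|<\infty\text{ for all }x\}$ by
\[
\Delta f(x)=\frac1{\mu(x)}\sum_{y\in X}w(x,y)(f(x)-f(y)).
\]
A function $u\in F$ is \textit{subharmonic} if $\Delta u\le0$.

We use two known facts. First, $L$ is a restriction of $\Delta$ \cite[Theorem~9]{KL}. Second, since $Q$ is a Dirichlet form, $(L+1)^{-1}$ extends from $C_c(X)$ to a positivity preserving contraction of $L^p(X,\mu)$ \cite[Sections~1.3 and~1.4]{Dav}.

The inclusion $\Delta C_c(X)\subseteq L^2(X,\mu)$ means that $\sum_yw(x,y)^2/\mu(y)<\infty$ for all $x$. In this case $L^2(X,\mu)\subseteq F$ and $L_c=\Delta|_{C_c(X)}$ is a non-negative symmetric operator. Testing with the indicator functions $1_x$ of the vertices shows that
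\begin{equation}\label{e:adjoint}
D(L_c^*)=\{u\in L^2(X,\mu)\mid\Delta u\in L^2(X,\mu)\},\qquad L_c^*u=\Delta u .
\end{equation}
The inclusion holds for locally finite graphs. It also holds if there is a discrete intrinsic metric, because then $w(x,y)/\mu(y)\le d(x,y)^{-2}$ is bounded in $y\neq x$.

\subsection{Negligible sets}
The following notion depends only on $d$ and $\mu$. For $A\subseteq X$, a function $g\ge0$ defined on $A$, and $\xi\in\oX$, let
\[
I_Ag(\xi)=\int_0^1\Big(\inf_{A\cap B_r(\xi)}g\Big)\,2r\,dr,\qquad\text{where }\inf\emptyset=\infty .
\]
The map $g\mapsto I_Ag(\xi)$ is monotone, positively homogeneous and concave.

\begin{defi}
A set $E\subseteq\oX$ is \textit{$q$-negligible relative to} $A\subseteq X$ if there is a non-negative $g\in L^q(A,\mu)$ such that for every $\xi\in E$
\[
I_{A\setminus K}\,g(\xi)=\infty\quad\text{for some finite set }K=K(\xi).
\]
It is \textit{$q$-negligible} if it is $q$-negligible relative to every $A$ with $\mu(A)<\infty$.
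\end{defi}

The set $K$ plays no role for $\xi\in\cb$. In Euclidean space, and with the mean value in place of the infimum, $I_Ag$ would be a local Riesz potential of order two. Thus, negligibility is a substitute for the vanishing of the Bessel capacity $C_{2,q}$, see \cite{AH}.

\begin{lem}\label{l:basic}
{\rm(a)} $\displaystyle I_Ag(\xi)=\int_0^\infty\big(1\wedge d(\xi,\{x\in A\mid g(x)\le t\})\big)^2\,dt$.

{\rm(b)} The sets which are $q$-negligible relative to $A$ are closed under taking subsets and countable unions. They are also $q$-negligible relative to every $A'$ for which $A'\setminus A$ is finite. In particular, sets which are $q$-negligible relative to $X$ are $q$-negligible.
\end{lem}

\begin{proof}
(a) Let $\gamma(r)$ be the infimum in the definition of $I_Ag(\xi)$ and let $\rho(t)$ be the distance in the statement. If $t<\gamma(r)$, then $r\le\rho(t)$. If $r<\rho(t)$, then $t\le\gamma(r)$. Now integrate with respect to $2r\,dr\,dt$ over $(0,1)\times(0,\infty)$.

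(b) The claim on subsets is clear. If $g_k$ serves for $E_k$, then $\sum_k2^{-k}g_k/(1+\|g_k\|_q)$ serves for $\bigcup_kE_k$. To pass from $A$ to $A'$, extend $g$ by zero and add $A'\setminus A$ to $K$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{t:main}
Let $d$ be an intrinsic pseudo metric on a weighted graph $(X,w,\mu)$. If the essential boundary $\Sigma$ is $2$-negligible, then
\begin{align*}
D(Q)&=D(\qn),\\
D(L)&=\{u\in L^2(X,\mu)\cap F\mid\Delta u\in L^2(X,\mu)\},
\end{align*}
and $L_c$ is essentially self-adjoint whenever $\Delta C_c(X)\subseteq L^2(X,\mu)$.
\end{theorem}

Each condition in the next statement excludes short rays, so that $\Sigma=\emptyset$.

\begin{cor}\label{c:complete}
Let $d$ be an intrinsic pseudo metric on a weighted graph. The conclusions of Theorem~\ref{t:main} hold in each of the following cases:
\begin{itemize}
\item[(a)] $d$ is discrete and $(X,d)$ is complete;
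\item[(b)] $\Deg$ is bounded on some ball of positive radius around each point of $\oX$;
\item[(c)] every ray $(x_n)$ has infinite length, has infinite measure, or satisfies $\sum_n\Deg(x_n)^{-1/2}=\infty$.
\end{itemize}
\end{cor}

\begin{rem}
Part (b) contains \cite[Theorem~1]{HKMW} and its refinement to degree bounds on balls. Part (a) removes local finiteness and the restriction to path metrics from \cite[Theorem~2]{HKMW}. It applies to graphs on which no intrinsic pseudo metric has bounded degree on balls (Example~\ref{x:star}). Discreteness cannot be omitted from it (Example~\ref{x:circle}).
\end{rem}

Theorem~\ref{t:main} is derived from the case $p=2$ of a Liouville theorem.

\begin{theorem}\label{t:Lp}
Let $d$ be an intrinsic pseudo metric on a weighted graph $(X,w,\mu)$. If $\Sigma$ is $q$-negligible, then every non-negative subharmonic function in $L^p(X,\mu)$ is constant. Consequently, if $\lambda>0$ and $u\in L^p(X,\mu)\cap F$ solves $(\Delta+\lambda)u=0$, then $u=0$.
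\end{theorem}

The next result says that no weaker condition on $d$ and $\mu$ has the same consequences.

\begin{theorem}\label{t:converse}
Let $d$ be any pseudo metric on $(X,\mu)$ and let $\mathcal G$ be the class of weighted graphs $(X,w,\mu)$ for which $d$ is intrinsic. The following are equivalent:
\begin{itemize}
\item[(i)] $\oX$ is $q$-negligible.
\item[(ii)] On every graph in $\mathcal G$, all non-negative subharmonic functions in $L^p(X,\mu)$ are constant.
\item[(iii)] On every locally finite graph in $\mathcal G$, zero is the only solution of $(\Delta+1)u=0$ in $L^p(X,\mu)$.
\end{itemize}
For $p=q=2$ they are also equivalent to:
\begin{itemize}
\item[(iv)] $L_c$ is essentially self-adjoint for every graph in $\mathcal G$ with $\Delta C_c(X)\subseteq L^2(X,\mu)$.
\end{itemize}
\end{theorem}

\begin{rem}
(a) If $B_r(\xi)$ is finite for some $r>0$, then the condition at $\xi$ in the definition of negligibility holds with $K=B_r(\xi)$. So for discrete $d$, condition (i) says that $\cb$ is $q$-negligible. If also $\mu(X)<\infty$, it says that there is a non-negative $g\in L^q(X,\mu)$ with $I_Xg=\infty$ on $\cb$.

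(b) The theorem concerns the whole class $\mathcal G$. An individual graph can have an essentially self-adjoint Laplacian although $\Sigma$ is not $2$-negligible for any intrinsic pseudo metric (Example~\ref{x:single}).
\end{rem}

Negligibility can be verified by volume estimates. Condition (b) below expresses finiteness of a Hausdorff type measure of codimension $2q$.

\begin{theorem}\label{t:volume}
Let $d$ be a pseudo metric on $(X,\mu)$. A non-empty set $E\subseteq\oX$ is $q$-negligible if one of the following holds:
\begin{itemize}
\item[(a)] $\displaystyle\int_0^1\frac{r^{2p-1}}{\mu(B_r(E))^{p-1}}\,dr=\infty$.
\item[(b)] There is $M<\infty$ such that for every $\delta>0$ there are at most countably many sets $E_i$ covering $E$ and radii $r_i\in(0,\delta]$ with $\sum_ir_i^{-2q}\mu(B_{r_i}(E_i))\le M$.
\end{itemize}
\end{theorem}

Taking $p=2$, and in (b) the cover by a single set, we obtain the following.

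\begin{cor}\label{c:codim}
Let $d$ be a discrete intrinsic metric on a weighted graph, with $\cb\neq\emptyset$. Then $L_c$ is essentially self-adjoint if
\begin{equation}\label{e:test}
\int_0^1\frac{r^3}{\mu(B_r(\cb))}\,dr=\infty .
\end{equation}
The same holds if the upper Minkowski codimension $\limsup_{r\to0}\ln\mu(B_r(\cb))/\ln r$ is greater than $4$.
\end{cor}

Example~\ref{x:chain} shows that both statements are sharp.

\section{Uniqueness of solutions}\label{s:unique}

In this section we attach a random ray to a non-constant subharmonic function $u\ge0$. If $u\in L^p(X,\mu)$, then this ray is almost surely short, and its limit almost surely avoids any given $q$-negligible set. This will prove Theorems~\ref{t:main} and~\ref{t:Lp}.

\subsection{Random rays}
For $\theta\colon X\times X\to[0,\infty)$ we denote the outflow and the inflow at $x$ by
\[
\theta^+(x)=\sum_y\theta(x,y),\qquad\theta^-(x)=\sum_y\theta(y,x).
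\]
The first lemma is a version of the standard path decomposition of acyclic flows \cite{LP}.

\begin{lem}\label{l:ray}
Let $u\colon X\to\R$ and $\theta\ge0$ be such that $u(y)>u(x)$ whenever $\theta(x,y)>0$. Assume that $\theta^-\le\theta^+<\infty$ on $X$ and that $\theta^+(o)=1$ for some $o\in X$. Then there is a random sequence $(x_n)_{n\ge0}$ with $x_0=o$ and $\theta(x_{n-1},x_n)>0$ for all $n\geq 1$, such that
\[
\sum_{n\ge1}\PP(x_{n-1}=x,\ x_n=y)\le\theta(x,y),\qquad x,y\in X.
\]
\end{lem}

\begin{proof}
If $\theta(x,y)>0$, then $\theta^+(y)\ge\theta^-(y)>0$. Hence $\theta(x,y)/\theta^+(x)$ is a stochastic matrix on $S=\{\theta^+>0\}$. Let $(x_n)$ be the corresponding Markov chain started at $o$ and put $\pi_N(x)=\sum_{n=0}^N\PP(x_n=x)$.

We show $\pi_N\le\theta^+$ by induction. As $u$ increases strictly along the chain, $\pi_N(o)=1=\theta^+(o)$ for all $N$. For $y\ne o$ we have $\pi_0(y)=0$ and, if $\pi_N\le\theta^+$,
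\[
\pi_{N+1}(y)=\sum_{x\in S}\pi_N(x)\frac{\theta(x,y)}{\theta^+(x)}\le\theta^-(y)\le\theta^+(y).
\]
The sum in the statement equals $\lim_N\pi_N(x)\theta(x,y)/\theta^+(x)$ for $x\in S$ and vanishes otherwise.
\end{proof}

\subsection{A Carlson-type inequality}
Along a single ray we use the following estimate. As in the usual proof of Carlson's inequality, we split a sum at a suitable level and apply the Cauchy--Schwarz inequality to both parts.

\begin{lem}\label{l:carlson}
Let $0\le u_0<u_1<\cdots$. For $n\ge1$ let $s_n,g_n\ge0$ and $m_n=s_n^2/(u_n-u_{n-1})$.

{\rm(a)} If $\sum_nm_nu_n^p<\infty$, then $\sum_ns_n<\infty$.

{\rm(b)} There is a constant $C_p$, depending only on $p$, such that
\[
\int_0^\infty\Big(\sum_{n:\,g_n>t}s_n\Big)^2dt\le C_p\sum_{n\ge1}m_n(u_n^p+g_n^q).
\]
\end{lem}

\begin{proof}
For $\alpha>1$ and $T>0$,
\[
\sum_{n:\,u_n>T}\frac{u_n-u_{n-1}}{u_n^\alpha}\le\int_0^\infty\max\{\tau,T\}^{-\alpha}\,d\tau=\frac\alpha{\alpha-1}T^{1-\alpha}.
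\]
The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{e:high}
\Big(\sum_{n:\,u_n>T}s_n\Big)^2\le\frac\alpha{\alpha-1}T^{1-\alpha}\sum_{n:\,u_n>T}m_nu_n^\alpha .
\end{equation}
With $\alpha=p$ and $T=u_1/2$ this proves (a).

The increments $u_n-u_{n-1}$ with $u_n\le T$ add up to at most $T$, so that also
\begin{equation}\label{e:low}
\Big(\sum_{n:\,g_n>t,\ u_n\le T}s_n\Big)^2\le T\sum_{n:\,g_n>t}m_n .
\end{equation}
Take $\alpha=(p+1)/2$ and $T=t^{q-1}$, that is, $t=T^{p-1}$. The integral over $t\in(0,\infty)$ of the right hand side of \eqref{e:low} is $q^{-1}\sum_nm_ng_n^q$. That of the right hand side of \eqref{e:high} is
\[
\frac{\alpha(p-1)}{\alpha-1}\sum_nm_nu_n^\alpha\int_0^{u_n}T^{p-1-\alpha}\,dT
=\frac{\alpha(p-1)}{(\alpha-1)(p-\alpha)}\sum_nm_nu_n^p .
\]
Now (b) follows from $(a+b)^2\le2a^2+2b^2$.
\end{proof}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:Lp}}

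\begin{proof}[Proof of Theorem~\ref{t:Lp}]
Suppose that $u\in L^p(X,\mu)$ is non-negative, subharmonic and not constant. Put
\[
\theta(x,y)=w(x,y)(u(y)-u(x))_+ .
\]
Since $u\in F$, both $\theta^+$ and $\theta^-$ are finite, and $\theta^+-\theta^-=-\mu\Delta u\ge0$. By connectedness there are neighbors $o'\sim o$ with $u(o)>u(o')$. Then $u(o)>0$ and $\theta^+(o)\ge\theta^-(o)>0$. After multiplying $u$ by a constant we have $\theta^+(o)=1$. Lemma~\ref{l:ray} yields a random ray $(x_n)$ along which $u$ increases strictly. It stays in
\[
A=\{x\in X\mid u(x)\ge u(o)\},
\]
and $\mu(A)<\infty$ because $u\in L^p(X,\mu)$. Let $g\in L^q(A,\mu)$ be a function showing that $\Sigma$ is $q$-negligible relative to $A$. Extend it by zero and put $f=u^p+g^q\in L^1(X,\mu)$.

Let $\sigma\colon X\times X\to[0,\infty)$ satisfy $\sum_xw(x,y)\sigma(x,y)^2\le\mu(y)$ for all $y$. By Lemma~\ref{l:ray},
\begin{equation}\label{e:average}
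\EE\sum_{n\ge1}\frac{\sigma(x_{n-1},x_n)^2f(x_n)}{u(x_n)-u(x_{n-1})}
\le\sum_{x,y}w(x,y)\sigma(x,y)^2f(y)\le\|f\|_1<\infty .
\end{equation}
This applies to $\sigma=d$ and to $\sigma(x,y)=\Deg(y)^{-1/2}$. Fix a realization of the ray for which the series on the left converges for both choices. By Lemma~\ref{l:carlson}(a) and $\sum_n\mu(x_n)\le\mu(A)$, this ray is short. Its limit $\xi$ thus belongs to $\Sigma$. With $s_n=d(x_{n-1},x_n)$, Lemma~\ref{l:carlson}(b) gives
\begin{equation}\label{e:finite}
\int_0^\infty\Big(\sum_{n:\,g(x_n)>t}s_n\Big)^2dt<\infty .
\end{equation}

Let $K$ be any finite set and choose $N$ such that $x_n\notin K$ for $n\ge N$. We claim that
\[
d(\xi,\{x\in A\setminus K\mid g(x)\le t\})\le\sum_{n:\,g(x_n)>t}s_n\qquad\text{for }t\ge g(x_N).
\]
If $g(x_n)\le t$ for infinitely many $n$, then the left hand side is zero. Otherwise, let $k\ge N$ be the last index with $g(x_k)\le t$. Then the left hand side is at most $d(\xi,x_k)\le\sum_{n>k}s_n$, and the claim follows.

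By the claim, \eqref{e:finite} and Lemma~\ref{l:basic}(a), we have $I_{A\setminus K}\,g(\xi)<\infty$ for every finite $K$. This contradicts the choice of $g$ and proves the first assertion.

If $(\Delta+\lambda)u=0$, then the triangle inequality gives $\Delta|u|\le-\lambda|u|$. So $|u|$ is subharmonic. If $u\in L^p(X,\mu)$, then $|u|$ is constant, and $\lambda|u|\le-\Delta|u|=0$.
\end{proof}

The passage to Theorem~\ref{t:main} is the usual one, see \cite{KL,HKMW}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $u\in D(\qn)$ be orthogonal to $C_c(X)$ in the form inner product. The Cauchy--Schwarz inequality shows $u\in F$, and testing with $1_x$ gives $(\Delta+1)u(x)=0$. By Theorem~\ref{t:Lp}, $u=0$. Hence $D(Q)=D(\qn)$.

Since $L$ is a restriction of $\Delta$, its domain is contained in the set in the statement. If $u$ belongs to that set, then $v=u-(L+1)^{-1}(\Delta+1)u$ lies in $L^2(X,\mu)\cap F$ and solves $(\Delta+1)v=0$. Thus $v=0$ and $u\in D(L)$. Finally, if $\Delta C_c(X)\subseteq L^2(X,\mu)$, then $L_c^*=L$ by \eqref{e:adjoint}, so $L_c$ is essentially self-adjoint.
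\end{proof}

\section{Graphs without uniqueness}\label{s:converse}

In this section we prove Theorem~\ref{t:converse}. We shall construct a flow $\theta$ and a function $u\in L^p$ which increases along it, and then define the edge weights by $w(x,y)=\theta(x,y)/(u(y)-u(x))$. For $d$ to be intrinsic, $u$ must be large where the flow is large. The flow, in turn, must follow $u$. A fixed point argument resolves this circularity.

In Subsections~\ref{ss:cap}--\ref{ss:fixed} we are given $A\subseteq X$ and $E\subseteq\oX$ such that
\begin{equation}\tag{H}\label{H}
\begin{gathered}
\mu(A)<\infty,\qquad E\text{ is not $q$-negligible relative to }A,\\
d(\xi,x)>0\quad\text{for all }\xi\in E,\ x\in A.
\end{gathered}
\end{equation}
Then $A$ is infinite, since otherwise we could take $K=A$ in the definition. We write $A=\{a_0,a_1,\ldots\}$, $o=a_0$ and $K_n=\{a_0,\ldots,a_n\}$. Norms are taken over $A$.

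\subsection{A capacity}\label{ss:cap}
We first put \eqref{H} into a quantitative form.

\begin{lem}\label{l:cap}
There are $R\ge1$, $c>0$ and $\eps\colon A\to(0,\infty)$ with the following property. For every $n\geq 0$ and every non-negative $g\in L^q(A,\mu)$, $g\ne0$, there is $\xi\in E$ such that
\[
d(\xi,o)\le R,\qquad d(\xi,x)\ge\eps(x)\ \text{ for }x\in K_n,\qquad I_Ag(\xi)\le\|g\|_q/c .
\]
\end{lem}

\begin{proof}
Call a non-negative $g\in L^q(A,\mu)$ \textit{admissible} for $S\subseteq E$ if $I_Ag\ge1$ on $S$. Let $\cp(S)\in[0,\infty]$ be the infimum of the norms of the admissible functions. Then $\cp(E)>0$. Otherwise there would be $g_k$ admissible for $E$ with $\|g_k\|_q\le4^{-k}$, and $g=\sum_k2^kg_k$ would satisfy $I_Ag=\infty$ on $E$.

Next, a standard convexity argument shows that
\begin{equation}\label{e:increasing}
\cp\Big(\bigcup_kS_k\Big)=\sup_k\cp(S_k)\qquad\text{if }S_1\subseteq S_2\subseteq\cdots .
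\end{equation}
Indeed, suppose that $\sup_k\cp(S_k)<b<\infty$ and choose $g_k$ admissible for $S_k$ with $\|g_k\|_q\le b$. By reflexivity and Mazur's lemma, there are convex combinations $f_k$ of $\{g_j\mid j\ge k\}$ which converge in norm. By concavity of $I_A$, the function $f_k$ is admissible for $S_k$. Given $\eta>0$, pass to a subsequence with $\sum_k\|f_{k+1}-f_k\|_q\le\eta$. Then $f_1+\sum_k|f_{k+1}-f_k|$ dominates every $f_k$. It is therefore admissible for the union, and its norm is at most $b+\eta$. This proves \eqref{e:increasing}.

Fix $0<c<\cp(E)$. By \eqref{e:increasing} there is $R\ge1$ such that $E_{-1}=\{\xi\in E\mid d(\xi,o)\le R\}$ has capacity greater than $c$. By \eqref{e:increasing} and the last condition in \eqref{H}, we can successively choose $\eps(a_n)>0$ such that
\[
E_n=\{\xi\in E_{n-1}\mid d(\xi,a_n)\ge\eps(a_n)\}
\]
has capacity greater than $c$. The function $cg/\|g\|_q$ is then not admissible for $E_n$, which gives the required point $\xi$.
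\end{proof}

\subsection{Adapted chains}
Fix $n$ and collapse $A\setminus K_n$ to a single point $*$ of measure $\mu(*)=\mu(A\setminus K_n)$. Functions on the finite set $Y_n=K_n\cup\{*\}$ are identified with functions on $A$ which are constant outside $K_n$. This preserves norms. For $x,y\in K_n$ put
\[
\ell(x,y)=\max\{d(x,y),\eps(x)\},\qquad\ell(x,*)=\eps(x),\qquad\ell(*,\cdot)=0 .
\]
A \textit{chain} is a sequence $(y_0,\ldots,y_k)$ of distinct points of $Y_n$ with $y_0=o$ and $y_k=*$. Let $C_0=16R^2/c$. We call a chain \textit{adapted} to $g\colon Y_n\to[0,\infty)$ if
\begin{equation}\label{e:adapted}
g(y_i)\ge2g(y_{i-1})\ \text{ for }1\le i\le k,\qquad
\sum_{i=1}^k\ell(y_{i-1},y_i)^2g(y_i)\le C_0\|g\|_q .
\end{equation}

\begin{lem}\label{l:chain}
If $g(o)=0$ and $g>0$ on $Y_n\setminus\{o\}$, then there is a chain adapted to $g$.
\end{lem}

\begin{proof}
Take $\xi$ from Lemma~\ref{l:cap} and put $\rho(t)=d(\xi,\{x\in A\mid g(x)\le t\})$ for $t\ge0$. The function $\rho$ is non-increasing and $\rho\le d(\xi,o)\le R$. By Lemma~\ref{l:basic}(a),
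\[
\int_0^\infty\rho(t)^2\,dt\le R^2I_Ag(\xi)\le R^2\|g\|_q/c .
\]

We build the chain backwards, starting from $z_0=*$. Suppose that $z_j\ne o$ has been chosen and that $t_j:=g(z_j)\le g(*)$. The set $\{g\le t_j/2\}$ contains $o$ and is contained in $K_n$. Let $z_{j+1}$ be a point of this set nearest to $\xi$. Then $t_{j+1}\le t_j/2$. So the points $z_j$ are distinct, and the procedure ends with $z_k=o$ for some $k$.

For $0\le j<k$ we have $\eps(z_{j+1})\le d(\xi,z_{j+1})=\rho(t_j/2)$. If $j\ge1$, then also $d(\xi,z_j)=\rho(t_{j-1}/2)\le\rho(t_j/2)$. Hence $\ell(z_{j+1},z_j)\le2\rho(t_j/2)$ for $0\le j<k$. The intervals $(t_j/4,t_j/2)$ are disjoint, and therefore
\[
\sum_{j=0}^{k-1}\ell(z_{j+1},z_j)^2g(z_j)\le4\sum_{j=0}^{k-1}t_j\rho(t_j/2)^2
\le16\sum_{j=0}^{k-1}\int_{t_j/4}^{t_j/2}\rho(t)^2\,dt\le C_0\|g\|_q .
\]
Thus $(z_k,\ldots,z_0)$ is adapted to $g$.
\end{proof}

\subsection{A fixed point argument}\label{ss:fixed}
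We use Kakutani's theorem \cite{Kak}: if $\mathcal P\subseteq\R^N$ is non-empty, compact and convex, and $\Phi$ is a map with closed graph from $\mathcal P$ to the non-empty convex subsets of $\mathcal P$, then $\nu\in\Phi(\nu)$ for some $\nu\in\mathcal P$. Let $\kappa=2^{1/(p-1)}>1$.

\begin{lem}\label{l:flow}
There are $u\in L^p(A,\mu)$, with $u(o)=0$ and $u\ge1$ elsewhere, and $\theta\colon A\times A\to[0,1]$ such that:
\begin{itemize}
\item[(a)] $\theta^-\le\theta^+\le1$ and $\theta^+(o)=1$;
\item[(b)] if $\theta(x,y)>0$, then $y\ne o$ and $u(y)\ge\kappa u(x)$;
\item[(c)] $\sum_y(\theta(x,y)+\theta(y,x))\,d(x,y)^2\le u(x)\mu(x)$ for $x\ne o$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $n$ and let $\mathcal P$ be the simplex of probability measures on the finite set of chains in $Y_n$. For $\nu\in\mathcal P$ let $\theta_\nu(x,y)$ be the probability that the chain makes a step from $x$ to $y$. Define $u_\nu(o)=0$ and
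\begin{equation}\label{e:unu}
u_\nu(x)=1+\frac1{\mu(x)}\sum_{y\in Y_n}\big(\theta_\nu(x,y)\ell(x,y)^2+\theta_\nu(y,x)\ell(y,x)^2\big)
\end{equation}
for $x\in Y_n\setminus\{o\}$. Put $g_\nu=u_\nu^{p-1}$, and let $\Phi(\nu)$ be the set of measures in $\mathcal P$ which are carried by chains adapted to $g_\nu$. This set is convex, and it is non-empty by Lemma~\ref{l:chain}. The graph of $\Phi$ is closed, because $g_\nu$ depends continuously on $\nu$ and the conditions \eqref{e:adapted} are closed in $g$. So there is $\nu\in\Phi(\nu)$.

For this $\nu$, we obtain from \eqref{e:unu}, H\"older's inequality and \eqref{e:adapted} that
\begin{align*}
\|u_\nu\|_p^p=\sum_{Y_n}u_\nu g_\nu\mu
&=\sum_{Y_n}g_\nu\mu+\sum_{x,y\in Y_n}\theta_\nu(x,y)\ell(x,y)^2(g_\nu(x)+g_\nu(y))\\
&\le\big(\mu(A)^{1/p}+2C_0\big)\|g_\nu\|_q .
\end{align*}
As $\|g_\nu\|_q=\|u_\nu\|_p^{p-1}$, it follows that $\|u_\nu\|_p\le M:=\mu(A)^{1/p}+2C_0$. The constant $M$ does not depend on $n$.

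Denote the functions $u_\nu$, $\theta_\nu$ just found by $u_n$, $\theta_n$. They satisfy (a) at the points of $K_n$, since chains run from $o$ to $*$ without repetitions. They satisfy (b) by \eqref{e:adapted}. For fixed $x,y\in A$ the numbers $u_n(x)$ and $\theta_n(x,y)$ are defined for large $n$ and are bounded. Along a subsequence they converge for all $x,y\in A$, and we call the limits $u(x)$ and $\theta(x,y)$. Property (b) passes to the limit. Fatou's lemma gives $\|u\|_p\le M$ and, by \eqref{e:unu} and $d\le\ell$, it gives (c).

For (a) we have to check that no outflow is lost in the limit. Let $x\in K_m$ and $n\ge m$. By $\ell(x,\cdot)\ge\eps(x)$, \eqref{e:unu} and H\"older's inequality,
\[
\eps(x)^2\sum_{y\in Y_n\setminus K_m}\theta_n(x,y)\le\sum_{y\in Y_n\setminus K_m}u_n(y)\mu(y)\le M\mu(A\setminus K_m)^{1/q}.
\]
The right hand side is independent of $n$ and tends to zero as $m\to\infty$. Hence $\theta_n^+(x)\to\theta^+(x)$ along the subsequence. Since $\theta^-(x)\le\liminf\theta_n^-(x)$ along it, (a) follows.
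\end{proof}

\subsection{From flows to graphs}

\begin{pro}\label{p:graph}
If $\oX$ is not $q$-negligible, then there are a locally finite graph $(X,w,\mu)$ for which $d$ is intrinsic, a vertex $o$, a number $b>0$ and a non-negative $u\in L^p(X,\mu)$ with $\Delta u=-b1_o$.
\end{pro}

\begin{proof}
We first find a set $X_0\subseteq X$, a connected locally finite weight $w_0$ on $X_0$, a vertex $o\in X_0$, and a non-negative $u\in L^p(X_0,\mu)$ with $u(o)=0$, such that
\begin{equation}\label{e:core}
\sum_yw_0(x,y)(u(y)-u(x))=b_01_o(x),\qquad\sum_yw_0(x,y)d(x,y)^2\le C_1\mu(x)
\end{equation}
for all $x\in X_0$ and some $b_0,C_1>0$. Choose $A$ of finite measure relative to which $\oX$ is not $q$-negligible.

\smallskip
\textit{Case 1: $A$ contains infinitely many vertices $z_0,z_1,\ldots$ at mutual distance zero.} Let $X_0$ consist of these vertices, and put $o=z_0$ and $u(z_k)=1-2^{-k}$. Join $z_{k-1}$ and $z_k$ by an edge of weight $2^k$. Then \eqref{e:core} holds.

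\smallskip
\textit{Case 2: there are no such vertices.} The space $\oX$ is the union of $\cb$ and countably many single points. By Lemma~\ref{l:basic}(b), one of these sets, say $E$, is not $q$-negligible relative to $A$. If $E=\cb$, then \eqref{H} holds. If $E$ is a single point, we remove from $A$ the finitely many vertices at distance zero from it. Then \eqref{H} holds by Lemma~\ref{l:basic}(b).

Take $u$ and $\theta$ from Lemma~\ref{l:flow}, extended by zero, and let $(x_n)$ be the random sequence of Lemma~\ref{l:ray}. Its terms are distinct. To achieve local finiteness, choose finite sets $N(a_k)\subseteq A$, $k\ge0$, with
\[
\sum_{y\notin N(a_k)}(\theta(a_k,y)+\theta(y,a_k))\le2^{-k-2}.
\]
Let $\Omega$ be the event that $x_n\in N(x_{n-1})$ and $x_{n-1}\in N(x_n)$ for all $n\geq 1$. By Lemma~\ref{l:ray}, $\PP(\Omega)\ge1/2$. Let $\theta_0(x,y)$ be the probability that $\Omega$ occurs and the sequence makes a step from $x$ to $y$. Then
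\[
\theta_0\le\theta,\qquad\theta_0^+-\theta_0^-=\PP(\Omega)1_o .
\]
Put $X_0=\{\theta_0^+>0\}$ and
\[
w_0(x,y)=w_0(y,x)=\frac{\theta_0(x,y)}{u(y)-u(x)}\qquad\text{if }\theta_0(x,y)>0,
\]
with $w_0=0$ for all other pairs. Every point of $X_0$ is reached from $o$ with positive probability on $\Omega$, so $w_0$ is connected on $X_0$. The neighbors of $x$ lie in $N(x)$, so $w_0$ is locally finite.

The identity in \eqref{e:core} holds with $b_0=\PP(\Omega)$. By Lemma~\ref{l:flow}(b), neighbors $x,y$ satisfy $|u(x)-u(y)|\ge(1-\kappa^{-1})\max\{u(x),u(y)\}$. Together with Lemma~\ref{l:flow}(c), this gives
\[
\sum_yw_0(x,y)d(x,y)^2\le\frac\kappa{\kappa-1}\,\mu(x),\qquad x\ne o .
\]
At $o$ the sum has finitely many terms. Hence \eqref{e:core} holds for some $C_1$.

\smallskip
It remains, in both cases, to attach the other vertices. Put $w=w_0/(2C_1)$ on $X_0\times X_0$. List $X\setminus X_0$, which may be finite or empty, as $v_1,v_2,\ldots$ and let $v_0=o$. Join $v_{k-1}$ and $v_k$ by an edge of weight
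\[
\frac{\min\{\mu(v_{k-1}),\mu(v_k)\}}{4(1+d(v_{k-1},v_k)^2)}.
\]
The resulting graph is connected and locally finite, and $d$ is intrinsic for it. Set $u=0$ outside $X_0$. Since $u(o)=0$, the new edges do not contribute to $\Delta u$. Thus $\Delta u=-b1_o$ with $b=b_0/(2C_1\mu(o))$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:converse}}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
If (i) holds, then $\Sigma\subseteq\oX$ is $q$-negligible for every graph in $\mathcal G$. So Theorem~\ref{t:Lp} gives (ii) and, for $p=2$, Theorem~\ref{t:main} gives (iv). The last paragraph of the proof of Theorem~\ref{t:Lp} shows that (ii) implies (iii). For $p=2$, (iv) implies (iii) by \eqref{e:adjoint}, because $L_c^*$ is then non-negative.

Suppose now that (i) fails, and take the graph and the function $u$ from Proposition~\ref{p:graph}. Let $G$ be the positivity preserving contraction of $L^p(X,\mu)$ given by $(L+1)^{-1}$. We have $(\Delta+1)Gf=f$ for $f\in C_c(X)$. By local finiteness, this extends to all $f\in L^p(X,\mu)$. Hence
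\[
v=u+bG1_o-Gu\in L^p(X,\mu)
\]
solves $(\Delta+1)v=0$. Since $u\ge0$, $G1_o\ge0$ and $G1_o\ne0$, we have
\[
\|u+bG1_o\|_p>\|u\|_p\ge\|Gu\|_p .
\]
Therefore $v\ne0$, and (iii) fails.
\end{proof}

\section{Volume and negligibility}\label{s:volume}

\begin{proof}[Proof of Theorem~\ref{t:volume}]
By Lemma~\ref{l:basic}(b), it suffices to find a non-negative $g\in L^q(X,\mu)$ with $I_Xg=\infty$ on $E$. Note that if $g\ge\lambda r^{-2}$ on $B_r(\xi)$ for some $r\le1$, then the interval $(r/2,r)$ contributes at least $3\lambda/4$ to the integral $I_Xg(\xi)$.

(a) Let $v_j=\mu(B_{2^{-j}}(E))>0$ and $b_j=4^{-j}v_j^{-1/q}$. The part of the integral in (a) over $(2^{-j},2^{1-j})$ is at most $4^pb_j^p$. Hence $(b_j)\notin\ell^p$. In particular, there is $j_0\geq 1$ with $v_j<\infty$ for $j\ge j_0$. By the converse of H\"older's inequality, there is a non-negative sequence $(c_j)_{j\ge j_0}$ in $\ell^q$ with $\sum_jb_jc_j=\infty$. Put
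\[
g=\sup_{j\ge j_0}c_jv_j^{-1/q}\,1_{B_{2^{-j}}(E)} .
\]
Then $\|g\|_q^q\le\sum_jc_j^q<\infty$, and $I_Xg\ge\frac34\sum_jb_jc_j=\infty$ on $E$.

(b) Let $\delta_1=1$. Given $\delta_k$, choose sets $E_{k,i}$ and radii $r_{k,i}\le\delta_k$ as in the hypothesis. Choose a non-empty finite set $J_k$ of indices with
\[
\sum_{i\notin J_k}r_{k,i}^{-2q}\mu(B_{r_{k,i}}(E_{k,i}))\le4^{-kq},
\]
and put $\delta_{k+1}=\min_{i\in J_k}r_{k,i}/2$. Let $\lambda_{k,i}=1/k$ for $i\in J_k$ and $\lambda_{k,i}=2^k$ otherwise. The function
\[
g=\sup_{k,i}\lambda_{k,i}r_{k,i}^{-2}\,1_{B_{r_{k,i}}(E_{k,i})}
\]
satisfies $\|g\|_q^q\le\sum_k(Mk^{-q}+2^{-kq})<\infty$.

For $\xi\in E$ choose $i(k)$ with $\xi\in E_{k,i(k)}$. The interval $(r_{k,i(k)}/2,r_{k,i(k)})$ contributes at least $3\lambda_{k,i(k)}/4$ to $I_Xg(\xi)$. If $i(k)\notin J_k$ infinitely often, then these contributions are unbounded. Otherwise, from some $k$ on, the intervals are disjoint and contribute at least $3/(4k)$ each. In both cases $I_Xg(\xi)=\infty$.
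\end{proof}

\section{(Counter-)examples}\label{s:examples}

Three of the examples are graphs on $X=\N_0$ in which exactly the consecutive integers are neighbors. For these we use Hamburger's criterion, see \cite[Theorem~4.2]{IKMW}: the operator $L_c$ is essentially self-adjoint if and only if
\begin{equation}\label{e:hamburger}
\sum_{x\ge1}\mu(x)\Big(\sum_{y=1}^x\frac1{w(y-1,y)}\Big)^2=\infty .
\end{equation}

\begin{eg}[A complete graph with unbounded degree on a ball in every intrinsic metric]\label{x:star}
Let $X=\{o\}\cup\N^2$ with $\mu(o)=1$ and $\mu(n,k)=2^{-n-k}$. The edges have the weights
\[
w(o,(n,1))=\mu(n,1),\qquad w((n,k),(n,k+1))=n\mu(n,k).
\]
Every intrinsic pseudo metric satisfies $d(o,(n,1))\le1$, while $\Deg(n,1)=n+1$. So $\Deg$ is always unbounded on $B_1(o)$. Moreover, all rays have finite measure.

Now give length $1/2$ to the edges at $o$ and length $1/(2\sqrt n)$ to the other edges of the $n$th branch. The resulting path metric is intrinsic, discrete and complete. By Corollary~\ref{c:complete}(a), $L_c$ is essentially self-adjoint.
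\end{eg}

\begin{eg}[Sharpness of codimension four and of the integral test]\label{x:chain}
For $\gamma>2$ and $\beta\in\R$ let $X=\N_0$ and
\[
d(x,y)=|2^{-x}-2^{-y}|,\qquad\mu(x)=2^{-\gamma x}(x+1)^\beta,\qquad w(x-1,x)=c\,4^x\mu(x).
\]
For small $c>0$ the discrete metric $d$ is intrinsic. The Cauchy boundary is one point, and $\mu(B_r(\cb))$ is comparable to $r^\gamma(\ln(1/r))^\beta$ as $r\to0$. Thus the codimension is $\gamma$, and \eqref{e:test} holds if and only if
\[
\gamma>4,\qquad\text{or}\qquad\gamma=4\ \text{ and }\ \beta\le1 .
\]
The terms of \eqref{e:hamburger} are comparable to $2^{(\gamma-4)x}x^{-\beta}$. So in this family $L_c$ is essentially self-adjoint exactly when \eqref{e:test} holds. In particular, both possibilities occur in codimension four.
\end{eg}

\begin{eg}[A compact intrinsic metric without essential self-adjointness]\label{x:circle}
Take the previous graph with $\gamma=3$ and $\beta=0$, so that $L_c$ is not essentially self-adjoint. Let $d'(x,y)$ be the distance from $2^{-x}-2^{-y}$ to $\Z$. This is a metric with $d'\le d$, so it is intrinsic. As $d'(x,0)\to0$ for $x\to\infty$, the space $(X,d')$ is compact. Here $\cb$ is empty, but $\Sigma=\{0\}$.
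\end{eg}

\begin{eg}[Essential self-adjointness which no intrinsic metric detects]\label{x:single}
Let $X=\N_0$ and $w(x,x+1)=1$. Put $\mu(x)=(x+1)^{-3}$ for even $x$ and $\mu(x)=4^{-x}$ for odd $x$. By \eqref{e:hamburger}, $L_c$ is essentially self-adjoint.

Any intrinsic pseudo metric satisfies $d(x,x+1)\le2^{-x}$. Also $\Deg^{-1/2}\le\mu^{1/2}$ is summable. So the ray $(0,1,2,\ldots)$ is short, and its limit $\xi\in\Sigma$ satisfies $d(x,\xi)\le2^{1-x}$. If $g\in L^2(X,\mu)$ is non-negative, then $g(x)\le\|g\|_2(x+1)^{3/2}$ for even $x$. For every finite $K$, the infimum of $g$ over $B_r(\xi)\setminus K$ is therefore $O((\ln(1/r))^{3/2})$ as $r\to0$, and $I_{X\setminus K}\,g(\xi)<\infty$. Since $\mu(X)<\infty$, the set $\Sigma$ is not $2$-negligible.
\end{eg}

\end{document}
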